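\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\bQl}{\bar{\mathbf{Q}}_{\ell}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pct}{pct}
\DeclareMathOperator{\swan}{Swan}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cond}{\mathbf{c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
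\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the conductor bound for cohomological transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 14F20, 11G20}
\keywords{Conductor, $\ell$-adic sheaves, Betti numbers, exponential sums}

\begin{abstract}
  Fouvry, Kowalski and Michel proved that the transform of an
  $\ell$-adic sheaf on the affine line by an Artin--Schreier kernel has
  conductor bounded polynomially in the conductors of the sheaf and of
  the kernel. We give a short proof, based on the Euler--Poincar\'e
  formula on the line, the Leray spectral sequence and the genus
  formula for plane curves. It uses no prior bound for Betti numbers of
  exponential sums. It applies to all constructible sheaves, in every
  positive characteristic, and the resulting estimate is optimal up to
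  an absolute constant.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents}

\section{Introduction}

This note is about a question of Fouvry, Kowalski and Michel~\cite{FKM}.
Let $p_1,p_2\colon\Aa^2\to\Aa^1$ be the coordinate projections over a
finite field $\Fq$. A sheaf $\mcK$ on $\Aa^2$ serves as a kernel, which
turns a sheaf $\mcF$ on $\Aa^1$ into the sheaves
$$
T^i_{\mcK}(\mcF)=R^ip_{1,!}(p_2^*\mcF\otimes\mcK),\qquad 0\leq i\leq 2.
$$
The alternating sum of their trace functions is
$$
x\mapsto\sum_{y\in\Fq}t_{\mcF}(y)\,t_{\mcK}(x,y),
$$
and to use the Riemann Hypothesis on such a function one needs
\emph{a bound for the conductors of the sheaves $T^i_{\mcK}(\mcF)$ that
does not depend on the field}.

For the kernel $\psi(xy)$ of the Fourier transform, such a bound was
derived in~\cite[Prop.~8.2]{FKM1} from Laumon's local
theory~\cite{laumon}. The main theorem of~\cite{FKM} treats
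$\psi(f(x,y))$ for a rational function $f$. Its proof starts from Katz's
bounds for Betti numbers~\cite{katz-betti}, which rest on the $p$-adic
estimates of Bombieri~\cite{bombieri} and Adolphson--Sperber~\cite{AS}.
It then runs through a chain of implications between ranks, punctual
parts, conductors and Betti numbers, first for the constant sheaf and
then in general, with a separate argument when $f=g(X)+h(Y)$. Sawin's
quantitative sheaf theory~\cite{QST} later gave far more general
bounds, for all six operations, by means of the singular support and the
characteristic cycle of Beilinson and Saito. Further bounds for Betti
numbers are due to Hu--Teyssier~\cite{HT}, who use higher-dimensional
ramification theory, and to Wan--Zhang~\cite{WZ}, who use degenerations
of perverse sheaves.

We use none of these results. We attach to a sheaf on the line a sum of
local terms, its \emph{variation}, which is comparable to the conductor
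and has two properties. It satisfies a Leibniz inequality for tensor
products (Lemma~\ref{lm-leibniz}). And for \emph{any} map from a variety
to the line, the variation of the direct image equals the sum of Betti
numbers upstairs, up to an error bounded by the rank
(Proposition~\ref{pr-leray}). Applying this to the three maps $f$, $p_2$
and $p_1$ proves the theorem, with no separate treatment of punctual
parts or of split kernels. Section~\ref{sec-statement} states the
results, Sections~\ref{sec-prelims}--\ref{sec-proof} contain the whole
proof, and Section~\ref{sec-examples} discusses optimality and other
kernels.

\begin{remark}
  (1) Two ideas are taken from~\cite{FKM}: reading the Euler--Poincar\'e
  formula as a bound for Swan conductors, and comparing the Leray
  spectral sequences of the two projections.

  (2) For a middle-extension sheaf, the variation is the invariant
  denoted $\operatorname{loc}$ in~\cite{QST}. Studying an exponential
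  sum through the fibres of its phase is classical;
  see~\cite{katz-sommes}, and~\cite{bonolis} for conductor estimates in
  this setting under smoothness assumptions. Sawin and
  Shusterman~\cite[\S 3]{SS} use the projection formula inductively to
  bound Betti numbers of tensor products of pullbacks from lines, and
  Hu and Teyssier~\cite{HT} control the change of Euler characteristic
  under an Artin--Schreier twist. The contribution here is the
  inequality of Corollary~\ref{cor-twist}, which has no geometric
  hypothesis, and the observation that it settles the whole problem.
\end{remark}

\subsection*{Notation}
Let $p$ be the characteristic of $\Fq$, let $k$ be an algebraic closure
of $\Fq$, and fix a prime $\ell\neq p$. A sheaf is a constructible
$\bQl$-sheaf, and a variety is a reduced separated scheme of finite
type. All our invariants are geometric, so cohomology is always taken
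over $k$, and points are $k$-points. For a sheaf $\mcM$ on a variety $Z$
we put
$$
b(Z,\mcM)=\sum_{i\geq 0}\dim H^i_c(Z,\mcM),\qquad b(Z)=b(Z,\bQl),
$$
and we write $\chi_c$ for the corresponding alternating sums.
Restrictions of sheaves to subvarieties are not indicated. For a sheaf
$\mcG$ on $\Aa^1$ we write $h^i(\mcG)=\dim H^i_c(\Aa^1,\mcG)$, and
$\mcG_{\bar\eta}$ is the geometric generic fibre.

\section{Statement of the main result}\label{sec-statement}

We use the definitions of~\cite[\S 2]{FKM}. The \emph{conductor} of a
sheaf $\mcG$ on $\Aa^1$ is
$$
\cond(\mcG)=\rank(\mcG)+\sum_{x\in\Pp^1(k)}\swan_x(\mcG)+n(\mcG)+\pct(\mcG).
$$
Here the rank and the Swan conductors are those of $\mcG_{\bar\eta}$,
the integer $n(\mcG)$ counts the points of $\Pp^1(k)$ where $\mcG$ is
not lisse, and $\pct(\mcG)=h^0(\mcG)$. Our arguments are valid whether
or not $\infty$ is counted in $n(\mcG)$.

Let $\psi$ be a non-trivial additive character of $\Fq$ and $\mcL_\psi$
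its Artin--Schreier sheaf on $\Aa^1$. Let $f=f_1/f_2$, with $f_1$ and
$f_2$ coprime in $\Fq[X,Y]$. Let $j\colon U\to\Aa^2$ be the inclusion of
the open set $f_2\neq0$, and view $f$ as a morphism $U\to\Aa^1$. The
kernel attached to $f$ and its conductor are
$$
\mcK=\mcL_{\psi(f)}=j_!f^*\mcL_\psi,\qquad
\cond(\mcK)=\cond(f)=1+\deg f_1+\deg f_2,
$$
with the convention $\deg 0=0$.

\begin{theorem}[Conductors]\label{th-conductor}
  Let $f\in\Fq(X,Y)$ and $\mcK=\mcL_{\psi(f)}$. For every sheaf $\mcF$
  on $\Aa^1_{\Fq}$ and $0\leq i\leq2$, the sheaf $T^i_{\mcK}(\mcF)$ is
  constructible, and
  $$
  \cond(T^i_{\mcK}(\mcF))\leq
  29\cond(f)\cond(\mcF)\bigl(\cond(f)+\cond(\mcF)\bigr)
  \leq(2\cond(\mcK)\cond(\mcF))^6.
  $$
\end{theorem}

\begin{theorem}[Betti numbers]\label{th-betti}
  With the same notation, we have
  $$
  b(\Aa^2,p_2^*\mcF\otimes\mcK)\leq
  8\cond(f)\cond(\mcF)\bigl(\cond(f)+\cond(\mcF)\bigr)
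  \leq(2\cond(f)\cond(\mcF))^4.
  $$
\end{theorem}

These statements contain Theorems~2.3 and~2.5 of~\cite{FKM}, where the
exponents are unspecified absolute constants, $\mcF$ is a
middle-extension sheaf and $\cond(f)<p$.

\section{Motivation of the proof}

This section is only a guide and is not used later. Given a map $\phi$
to the line, one can group the terms of a sum according to the value of
$\phi$:
$$
\sum_z t_{\mcM}(z)\,t_{\mcF}(\phi(z))=\sum_u t_{\mcF}(u)\,G(u),\qquad
G(u)=\sum_{\phi(z)=u}t_{\mcM}(z).
$$
The sum of $G$ over the line is the sum of $t_{\mcM}$. On a line, the
complexity of a complete sum is essentially the amount of ramification
of the summand. So if we control the sum of $t_{\mcM}$ and its sums over
fibres, then we control the ramification of $G$, hence that of
$t_{\mcF}G$, hence the twisted sum.

This lets us insert factors one at a time:
$$
1\quad\rightsquigarrow\quad\psi(f(x,y))\quad\rightsquigarrow\quad
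\psi(f(x,y))\,t_{\mcF}(y),
$$
taking $\phi=f$ and then $\phi=p_2$. The starting point only involves
constant coefficients on plane curves and their complements. Finally,
for $\phi=p_1$, the function $G$ is the transform itself.

\section{Preliminaries}\label{sec-prelims}

From now on, varieties and sheaves are over $k$ unless stated otherwise.

\subsection{Standard facts}

Besides classical facts on algebraic curves, we use the following.

\smallskip
(A) \emph{Direct images} (\cite[Arcata, IV]{deligne},
\cite[\S\S 7.4, 7.8]{fu}). Let $\phi\colon Z\to\Aa^1$ be a morphism and
$\mcM$ a sheaf on $Z$. The sheaves $R^i\phi_!\mcM$ are constructible,
and almost all are zero. Their stalks at $t$ are the spaces
$H^i_c(\phi^{-1}(t),\mcM)$. For a sheaf $\mcF$ on $\Aa^1$, we have
$R^i\phi_!(\mcM\otimes\phi^*\mcF)\simeq(R^i\phi_!\mcM)\otimes\mcF$.
There is a spectral sequence
$$
E_2^{a,i}=H^a_c(\Aa^1,R^i\phi_!\mcM)\Rightarrow H^{a+i}_c(Z,\mcM).
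$$
If $W\subset Z$ is closed, the excision sequence gives
$b(Z-W)\leq b(Z)+b(W)$.

\smallskip
(B) \emph{Sheaves on the line} (\cite[\S\S 4.4--4.5]{katz-sommes},
\cite[2.3.1, 8.5.2--8.5.3]{katz-gkm}). For a sheaf $\mcG$ on $\Aa^1$ and
$x\in k$, there is a specialization map
$\sigma_x^{\mcG}\colon\mcG_x\to\mcG_{\bar\eta}$, compatible with direct
sums and tensor products. It is bijective if and only if $\mcG$ is lisse
at $x$. We have $h^a(\mcG)=0$ for $a>2$, and
\begin{gather*}
  h^0(\mcG)=\sum_{x\in k}\dim\ker\sigma_x^{\mcG},\qquad
  h^2(\mcG)\leq\rank(\mcG),\\
  \chi_c(\Aa^1,\mcG)=\rank(\mcG)-\sum_{x\in k}(\rank(\mcG)-\dim\mcG_x)
  -\sum_{x\in\Pp^1(k)}\swan_x(\mcG).
\end{gather*}
The last identity is the Euler--Poincar\'e formula of
Grothendieck--Ogg--Shafarevich.

\smallskip
(C) \emph{Swan conductors} (\cite[1.1--1.6]{katz-gkm}). An $\ell$-adic
representation $V$ of an inertia group has a break decomposition
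$V=\bigoplus_{\lambda\geq0}V(\lambda)$, and
$\swan(V)=\sum\lambda\dim V(\lambda)$. The breaks of
$V(\lambda)\otimes W(\mu)$ are at most $\max(\lambda,\mu)$. Since
$\max(\lambda,\mu)\leq\lambda+\mu$, it follows that
\begin{equation}\label{eq-swan}
  \swan(V\otimes W)\leq\dim(W)\swan(V)+\dim(V)\swan(W).
\end{equation}
The sheaf $\mcL_\psi$ is lisse of rank $1$ on $\Aa^1$, and
$\swan_\infty(\mcL_\psi)=1$ (\cite[Sommes trig., (3.5.4)]{deligne}).

\subsection{The variation of a sheaf}

For a linear map $\sigma$ between finite-dimensional spaces, let
$e(\sigma)=\dim\ker\sigma+\dim\coker\sigma$.

\begin{definition}
  The \emph{variation} of a sheaf $\mcG$ on $\Aa^1$ is
  $$
  v(\mcG)=\sum_{x\in k}e(\sigma_x^{\mcG})+\sum_{x\in\Pp^1(k)}\swan_x(\mcG).
  $$
  We also put $w(\mcG)=v(\mcG)+2\rank(\mcG)$.
\end{definition}

The variation is non-negative and additive on direct sums. We have
$v(\mcL_\psi)=1$ and $w(\mcL_\psi)=3$.

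\begin{lemma}\label{lm-compare}
  For any sheaf $\mcG$ on $\Aa^1$, we have
  \begin{gather}
    b(\Aa^1,\mcG)=v(\mcG)-\rank(\mcG)+2h^2(\mcG),\label{eq-ep}\\
    \cond(\mcG)\leq\rank(\mcG)+2v(\mcG)+1,\qquad
    w(\mcG)\leq2\cond(\mcG)^2.\label{eq-compare}
  \end{gather}
\end{lemma}

\begin{proof}
  We have $b(\Aa^1,\mcG)=2h^0(\mcG)+2h^2(\mcG)-\chi_c(\Aa^1,\mcG)$ and
  $$
  2\dim\ker\sigma_x^{\mcG}+\rank(\mcG)-\dim\mcG_x=e(\sigma_x^{\mcG}),
  $$
  so~\eqref{eq-ep} follows from (B).

  Let $E=\sum_{x\in k}e(\sigma_x^{\mcG})$. The non-zero terms of this
  sum correspond to the singularities of $\mcG$ in $\Aa^1$. Hence
  $n(\mcG)\leq E+1$. Also $\pct(\mcG)\leq E$, and the first inequality
  follows. Each cokernel has dimension at most $\rank(\mcG)$, so
  $E\leq\pct(\mcG)+n(\mcG)\rank(\mcG)$. Expanding the square of the
  conductor then shows that $v(\mcG)+\rank(\mcG)\leq\cond(\mcG)^2$,
  which gives the second inequality.
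\end{proof}

\begin{lemma}[Leibniz inequality]\label{lm-leibniz}
  Let $\mcF$ and $\mcG$ be sheaves on $\Aa^1$, with
  $\dim\mcG_x\leq\beta$ for all $x\in k$. Then
  $$
  v(\mcG\otimes\mcF)\leq\rank(\mcF)\,v(\mcG)+\beta\,v(\mcF).
  $$
\end{lemma}

\begin{proof}
  The specialization map of $\mcG\otimes\mcF$ at $x$ is the composite
  $$
  \mcG_x\otimes\mcF_x\xrightarrow{1\otimes\sigma_x^{\mcF}}
  \mcG_x\otimes\mcF_{\bar\eta}\xrightarrow{\sigma_x^{\mcG}\otimes1}
  \mcG_{\bar\eta}\otimes\mcF_{\bar\eta}.
  $$
  Dimensions of kernels and of cokernels are subadditive under
  composition, so
  $$
  e(\sigma_x^{\mcG\otimes\mcF})\leq
  \rank(\mcF)\,e(\sigma_x^{\mcG})+\beta\,e(\sigma_x^{\mcF}).
  $$
  The Swan conductors satisfy the same inequality by~\eqref{eq-swan},
  since $\rank(\mcG)\leq\beta$. It remains to sum over $x$.
\end{proof}

\subsection{Plane curves}

\begin{lemma}\label{lm-curve}
  If $C\subset\Aa^2$ is the zero set of a non-zero polynomial of degree
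  at most $d$, then $b(C)\leq d^2$.
\end{lemma}

\begin{proof}
  We may assume that the polynomial is squarefree, of degree exactly
  $d\geq1$. Let $\bar C\subset\Pp^2$ be the closure of $C$, let
  $\nu\colon\tilde C\to\bar C$ be its normalization, and let $\delta$ be
  the length of $\nu_*\mcO_{\tilde C}/\mcO_{\bar C}$. As $\bar C$ has
  arithmetic genus $(d-1)(d-2)/2$, we get
  $$
  \chi_c(\tilde C)=2\chi(\tilde C,\mcO_{\tilde C})
  =2\chi(\bar C,\mcO_{\bar C})+2\delta=3d-d^2+2\delta.
  $$
  Evaluation maps the stalk of $\nu_*\mcO_{\tilde C}/\mcO_{\bar C}$ at
  $x$ onto $k^{\nu^{-1}(x)}/k$, so
  $$
  \chi_c(\tilde C)-\chi_c(\bar C)=\sum_x(|\nu^{-1}(x)|-1)\leq\delta.
  $$
  There are at most $d$ points at infinity, hence
  $\chi_c(C)\geq2d-d^2$. Finally $H^0_c(C,\bQl)=0$, and
  $\dim H^2_c(C,\bQl)$ is the number of irreducible components of $C$,
  which is at most $d$. Thus $b(C)\leq2d-\chi_c(C)\leq d^2$.
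\end{proof}

\section{The spectral sequence argument}

In this section $Z$ is any variety, $\phi\colon Z\to\Aa^1$ is any
morphism, and $\mcM$ is any sheaf on $Z$.

\begin{proposition}\label{pr-leray}
  The sheaf $\mcG=\bigoplus_iR^i\phi_!\mcM$ satisfies
  $$
  |v(\mcG)-b(Z,\mcM)|\leq\rank(\mcG).
  $$
\end{proposition}

\begin{proof}
  In the spectral sequence of (A), the $E_2$ page has total dimension
  $b(\Aa^1,\mcG)$, and it is zero outside the columns $a=0,1,2$. The
  only differentials that can be non-zero are therefore the maps
  $E_2^{0,i}\to E_2^{2,i-1}$. Let $\rho$ be the sum of their ranks, so
  that $0\leq\rho\leq h^2(\mcG)$. By~\eqref{eq-ep},
  $$
  b(Z,\mcM)=b(\Aa^1,\mcG)-2\rho
  =v(\mcG)-\rank(\mcG)+2(h^2(\mcG)-\rho).
  $$
  The last term lies between $0$ and $2\rank(\mcG)$.
\end{proof}

\begin{corollary}[Twisting inequality]\label{cor-twist}
  Assume that $b(\phi^{-1}(t),\mcM)\leq\beta$ for all $t\in k$. Then,
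  for any sheaf $\mcF$ on $\Aa^1$, we have
  $$
  b(Z,\mcM\otimes\phi^*\mcF)\leq\rank(\mcF)\,b(Z,\mcM)+w(\mcF)\,\beta.
  $$
\end{corollary}

\begin{proof}
  Let $\mcG$ be as above and $r=\rank(\mcF)$. By (A), the stalks of
  $\mcG$ have dimension at most $\beta$, and replacing $\mcM$ by
  $\mcM\otimes\phi^*\mcF$ replaces $\mcG$ by $\mcG\otimes\mcF$. We apply
  Proposition~\ref{pr-leray}, Lemma~\ref{lm-leibniz} and
  Proposition~\ref{pr-leray} again:
  \begin{align*}
    b(Z,\mcM\otimes\phi^*\mcF)&\leq v(\mcG\otimes\mcF)+r\beta\\
    &\leq r\,v(\mcG)+\beta\,v(\mcF)+r\beta\\
    &\leq r\,b(Z,\mcM)+\beta\,v(\mcF)+2r\beta.\qedhere
  \end{align*}
\end{proof}

\section{Proof of Theorems~\ref{th-conductor} and~\ref{th-betti}}
\label{sec-proof}

Constructibility is part of (A), and the case $\mcF=0$ is trivial. For
$\mcF\neq0$, put
$$
c=\cond(f),\qquad N=\cond(\mcF),\qquad P=cN(c+N),\qquad
\mcM=p_2^*\mcF\otimes\mcK.
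$$
Then $c,N\geq1$ and $P\leq2c^2N^2$, so in each theorem the second
inequality is clear. The polynomials $f_1$ and $f_2$ have degree at most
$d=c-1$.

\medskip
\textbf{Step 1: the map $f$.} We claim that
\begin{equation}\label{eq-kernel}
  b(\Aa^2,\mcK)\leq7c^2,\qquad
  b(D,\mcK)\leq4c\quad\text{for every line }D\subset\Aa^2.
\end{equation}
For $Z\subset\Aa^2$ closed, we have $b(Z,\mcK)=b(Z\cap U,f^*\mcL_\psi)$.
Corollary~\ref{cor-twist}, applied to the constant sheaf on $Z\cap U$,
the map $f$ and the sheaf $\mcL_\psi$, gives
\begin{equation}\label{eq-phase}
  b(Z,\mcK)\leq b(Z\cap U)+3\max_{t\in k}b(Z\cap f^{-1}(t)).
\end{equation}

Take $Z=D$. Each of the sets $D\cap U$ and $D\cap f^{-1}(t)$ consists of
at most $d$ points, or is the complement in $D$ of at most $d$ points.
Its sum of Betti numbers is thus at most $c$, and $b(D,\mcK)\leq4c$.

Take $Z=\Aa^2$. Excision and Lemma~\ref{lm-curve} give
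$b(U)\leq1+d^2\leq c^2$. If $f$ is not constant, then $f^{-1}(t)$ is the
zero set of the non-zero polynomial $f_1-tf_2$, with the common zeros of
$f_1$ and $f_2$ removed. There are at most $d^2$ of these by B\'ezout's
theorem, so $b(f^{-1}(t))\leq2c^2$. This also holds for constant $f$,
whose fibres are empty or equal to $\Aa^2$. Hence
$b(\Aa^2,\mcK)\leq7c^2$.

\medskip
\textbf{Step 2: the map $p_2$.} We have $\rank(\mcF)\leq N$, and
$w(\mcF)\leq2N^2$ by~\eqref{eq-compare}. Apply Corollary~\ref{cor-twist}
to the sheaf $\mcK$ on $\Aa^2$, the map $p_2$ and the sheaf $\mcF$. The
fibres are lines, so~\eqref{eq-kernel} yields
\begin{equation}\label{eq-total}
  b(\Aa^2,\mcM)\leq N\cdot7c^2+2N^2\cdot4c\leq8P.
\end{equation}
This proves Theorem~\ref{th-betti}.

Apply it also to the restrictions of $\mcK$ and $p_2$ to
$\{x\}\times\Aa^1$. The fibres are now points, where $\mcK$ has
dimension at most $1$, so for all $x\in k$ we get
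\begin{equation}\label{eq-fibre}
  b(\{x\}\times\Aa^1,\mcM)\leq N\cdot4c+2N^2\leq4P.
\end{equation}

\medskip
\textbf{Step 3: the map $p_1$.} Let $\mcG=\bigoplus_iR^ip_{1,!}\mcM$.
By~\eqref{eq-fibre} and (A), we have $\rank(\mcG)\leq4P$.
By~\eqref{eq-total} and Proposition~\ref{pr-leray}, we have
$v(\mcG)\leq12P$. The direct summand $T^i_{\mcK}(\mcF)$ of $\mcG$
satisfies the same two bounds, and~\eqref{eq-compare} gives
$$
\cond(T^i_{\mcK}(\mcF))\leq4P+24P+1\leq29P.
$$
This proves Theorem~\ref{th-conductor}.\qed

\section{Two complements}\label{sec-examples}

\subsection{Optimality}

Let $m,n\geq1$ with $p\nmid m$, and take $f=X^m+Y^m$, so that $c=m+1$.
Let $g\in\Fq[Y]$ be squarefree of degree $n$ and $\chi$ a non-trivial
multiplicative character. Let $\mcF$ be the direct sum of $n$ copies of
the Kummer sheaf $\mcL_{\chi(g)}$. It is a middle-extension sheaf, with
$2n\leq N\leq2n+1$. By the projection formula and base change,
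$$
T^1_{\mcK}(\mcF)\simeq\mcL_{\psi(X^m)}\otimes H,\qquad
H=H^1_c(\Aa^1,\mcF\otimes\mcL_{\psi(Y^m)}).
$$
The sheaf $\mcF\otimes\mcL_{\psi(Y^m)}$ has no punctual sections, and
all its breaks at infinity are equal to $m$. So its $h^0$ and $h^2$
vanish, and (B) gives $\dim H=n(n+m-1)$. Counting only the rank and the
Swan conductor at infinity, we find
$$
\cond(T^1_{\mcK}(\mcF))\geq(m+1)\,n\,(n+m-1)\geq\tfrac1{15}\,cN(c+N).
$$
Since $m$ and $n$ vary independently, the first bound of
Theorem~\ref{th-conductor} is optimal up to an absolute constant, even
under the hypotheses of~\cite{FKM}.

\subsection{Other kernels}

The proof only used that $\mcL_\psi$ has rank $1$, variation $1$ and
stalks of dimension at most $1$. The Kummer sheaf $\mcL_\chi$, extended
by zero to $\Aa^1$, has the same three properties. Both theorems
therefore hold, with the same constants, for the multiplicative kernels
$\mcL_{\chi(f)}$ of~\cite[\S 5.3]{FKM}.

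More generally, let $\mcK=j_!f^*\mcL$ for any non-zero sheaf $\mcL$ on
$\Aa^1$. The rank of $\mcL$ and the dimensions of its stalks are at most
$w(\mcL)$, and $w(\mcL)\geq1$. Thus~\eqref{eq-phase}, and each later
estimate of Section~\ref{sec-proof}, remains true when its right-hand
side is multiplied by $w(\mcL)$. With~\eqref{eq-compare}, this gives
$$
\cond(T^i_{\mcK}(\mcF))\leq
58\cond(\mcL)^2\cond(f)\cond(\mcF)\bigl(\cond(f)+\cond(\mcF)\bigr).
$$

\begin{thebibliography}{99}

\bibitem{AS} A. Adolphson and S. Sperber, \emph{On the degree of the
    $L$-function associated with an exponential sum}, Compositio Math.
  68 (1988), 125--159.

\bibitem{bombieri} E. Bombieri, \emph{On exponential sums in finite
    fields, II}, Invent. Math. 47 (1978), 29--39.

\bibitem{bonolis} D. Bonolis, \emph{A polynomial sieve and sums of
    Deligne type}, arXiv:1811.10560.

\bibitem{deligne} P. Deligne, \emph{Cohomologie \'etale (SGA
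    $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{FKM1} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{Algebraic
    twists of modular forms and Hecke orbits}, Geom. Funct. Anal. 25
  (2015), 580--657.

\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{On the
    conductor of cohomological transforms}, Ann. Fac. Sci. Toulouse
  Math. (6) 30 (2021), 203--254; arXiv:1310.3603.

\bibitem{fu} L. Fu, \emph{Etale cohomology theory}, World Scientific,
  2011.

\bibitem{HT} H. Hu and J.-B. Teyssier, \emph{Estimates for Betti numbers
    and relative Hermite--Minkowski theorem for perverse sheaves},
  arXiv:2502.11060.

\bibitem{katz-sommes} N. M. Katz, \emph{Sommes exponentielles},
  Ast\'erisque 79, Soc. Math. France, 1980.

\bibitem{katz-gkm} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and
    monodromy groups}, Ann. of Math. Studies 116, Princeton Univ. Press,
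  1988.

\bibitem{katz-betti} N. M. Katz, \emph{Sums of Betti numbers in
    arbitrary characteristic}, Finite Fields Appl. 7 (2001), 29--44.

\bibitem{laumon} G. Laumon, \emph{Transformation de Fourier, constantes
    d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math.
  IH\'ES 65 (1987), 131--210.

\bibitem{QST} W. Sawin, with A. Forey, J. Fres\'an and E. Kowalski,
  \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. 36 (2023),
  653--726.

\bibitem{SS} W. Sawin and M. Shusterman, \emph{M\"obius cancellation on
    polynomial sequences and the quadratic Bateman--Horn conjecture over
    function fields}, arXiv:2008.09905.

\bibitem{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for
    varieties and exponential sums}, arXiv:2501.12623.

\end{thebibliography}

\end{document}
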